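\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\APF}{\ensuremath{\mathrm{APF}}}
\newcommand{\INDEX}{\ensuremath{\mathtt{INDEX}}}
\newcommand{\ELEM}{\ensuremath{\mathtt{ELEM}}}
\newcommand{\diff}{\ensuremath{\mathtt{diff}}}
\newcommand{\wit}{\mathtt{wit}}
\newcommand{\Rf}{\mathit{Ref}}
\newcommand{\ua}{\underline a}\newcommand{\ub}{\underline b}
\newcommand{\uc}{\underline c}\newcommand{\uj}{\underline j}
\newcommand{\up}{\underline p}\newcommand{\uq}{\underline q}
\newcommand{\us}{\underline s}\newcommand{\uu}{\underline u}
\newcommand{\uv}{\underline v}\newcommand{\ux}{\underline x}
\newcommand{\uy}{\underline y}\newcommand{\uz}{\underline z}

\begin{document}
\title{A Decidable Extension of the Array Property Fragment with General Interpolation}
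\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{General Interpolation for Array Properties}
\institute{}
\maketitle

\begin{abstract}
Interpolation-based model checking needs an assertion language that is decidable, closed under Boolean connectives and closed under interpolation. The array property fragment, which expresses properties such as sortedness, has the first two features but not the third. We show that it has an extension with all three. The extension adds \emph{witness functions}, that is, Skolem functions for true $\forall\exists$-statements about finite arrays. Its satisfiability problem reduces in polynomial time to that of the fragment, and its interpolation property holds in the general form, with free symbols. The result applies whenever the theory of indexes and data is decidable and its definable families have finite VC dimension. For the usual combinations of index and data theories, witness functions restore interpolation \emph{only} under this condition on VC dimension. Over linear integer arithmetic, two inconsistent formulae of the fragment have an interpolant that is a single array property and is computable in exponential time.
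\end{abstract}

\section{Introduction}\label{sec:intro}

An interpolant for an inconsistent pair of formulae $A,B$ is a consequence of $A$ that contradicts $B$ and mentions only what the two have in common. Since the work of McMillan~\cite{McM}, model checkers have used interpolants of infeasible error traces as candidate invariants. These candidates are conjoined, negated, tested for inductiveness and fed back into new interpolation queries. The assertion language should therefore be decidable, closed under Boolean connectives, and closed under interpolation.

For programs with arrays, the standard decidable language with quantifiers is the \emph{array property fragment} (\APF) of Bradley, Manna and Sipma~\cite{BMS}. It can say that a segment is initialized, bounded, partitioned or sorted, as in
\[
\forall i,j\;(0\le i\le j\le n\to a[i]\le a[j]).
\]
Hoenicke and Schindler~\cite{HS} proved that \APF\ is not closed under interpolation. Their counterexample is
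\begin{equation}\label{eq:HS}
A:\ \forall j\; a[j]<b[p],\qquad\qquad B:\ \forall j\; b[j]\le a[q].
\end{equation}
They concluded that a larger fragment is needed, and observed that the obvious candidates are either undecidable or not closed under conjunction. Ghilardi, Gianola, Kapur and Naso~\cite{GGKN} cite this failure when they pose the problem of finding expressive array languages that are both decidable and interpolating.

Progress on that problem has come from enriching the quantifier-free theory of arrays. This theory lacks interpolation~\cite{KMZ}, but gains it once a function $\diff$ names an index where two arrays differ~\cite{BGR12}. Later work added maxdiff~\cite{GGK}, length and constant arrays~\cite{GGKN}, and pointwise predicates and cardinalities~\cite{RR}. None of these languages has quantifiers that compare the contents of two different cells, as sortedness requires.

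In this paper we solve the problem for the whole array property fragment. We enrich it with \emph{witness functions}. Whenever an \APF-formula $D(\uy,\uv)$ has a solution $\uv$ for every $\uy$, we allow a symbol $\wit_D$ with the single axiom $D(\uy,\wit_D(\uy))$. The function $\diff$ is of this kind. Witness functions are easily seen to preserve decidability. Our main result is that they also suffice for interpolation, even when the input formulae already contain witness functions and free symbols.

The restriction to \emph{total} specifications $D$ is the source of the difficulty. One would like to interpolate by simply hiding the local variables of $A$, but every language that can do this and is closed under Boolean connectives is undecidable (Proposition~\ref{prop:uniform}). So we must show that, whatever the shared arrays are, a bounded number of their cells certifies that $A$ is impossible or that $B$ is impossible. This turns out to depend on the Vapnik--Chervonenkis (VC) dimension of the data theory.

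\subsection{Plan of the paper}

We work over a \emph{base structure} of integer indexes and elements. It is \emph{NIP} if all its definable families have finite VC dimension. Linear integer arithmetic is NIP, and so are its disjoint combinations with linear or nonlinear real arithmetic and with fixed-width bit-vectors. Arrays are one-dimensional and constant on each side of a finite window. Section~\ref{sec:lang} defines the extension $\APF(\cW)$ of \APF\ by a family $\cW$ of witness functions. Our results are the following.
\begin{enumerate}
\item[(i)] Over every NIP base there is a computable family $\cW_0$ such that $\APF(\cW)$ is decidable and has general interpolation for every computable $\cW\supseteq\cW_0$ (Theorem~\ref{thm:main}).
\item[(ii)] Two inconsistent \APF-formulae have an interpolant that is one array property with witness terms. Over linear integer arithmetic it is computable in exponential time (Theorems~\ref{thm:algo} and~\ref{thm:exp}).
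\item[(iii)] A decidable interpolating extension also exists when arrays are arbitrary functions on $\Z$, as in~\cite{HS} (Theorem~\ref{thm:infinite}).
\item[(iv)] If a formula about elements has infinite VC dimension, then no family of witness functions restores interpolation (Theorem~\ref{thm:IP}).
\end{enumerate}

The idea is as follows. Array properties remain true when cells are dropped or repeated, provided a few cells are kept in place. Say that a set $C$ of indexes \emph{refutes} $A$ if no such distortion of the shared arrays that keeps $C$ in place is compatible with $A$. This condition on $C$ is itself an array property (Section~\ref{sec:dist}). If no small set refutes $A$, then the minimax and $\varepsilon$-net theorems give a random candidate solution of $A$ that passes every small test with good probability. If this happens for $B$ as well, two random candidates can be glued into a model of $A\wedge B$ (Section~\ref{sec:algo}). So a small refuting set always exists, and a witness function can return it.

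When $A$ and $B$ themselves contain witness functions, they can also interact through equalities between local arguments, which may be whole arrays. Section~\ref{sec:general} shows that shared witness terms can name the values involved. Section~\ref{sec:scope} proves (iii) and (iv).

\subsubsection*{Related work.}
Restoring interpolation for arrays by Skolem functions is the idea of~\cite{BGR12}, developed in~\cite{TW,GGK,GGKN,RR}. Preservation under distortions is the projection argument of~\cite{BMS}. The combination of linear programming duality with $\varepsilon$-nets goes back to Alon and Kleitman~\cite{AK}. Our use of it is closest to the bound on dominating sets in majority tournaments of Alon et al.~\cite{ABKKW}; related arguments appear in the model theory of NIP structures~\cite{CS}. Reducing general interpolation to the interpolation of equalities is the method of~\cite{YM,BGR14}.

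\section{Formal Preliminaries}\label{sec:prelim}

We use many-sorted first-order logic with equality. Underlined letters are tuples, and we sometimes identify a tuple with the set of its components. Thus $t\in\uv$, $\ux\cap\uz=\emptyset$ and $|\ux\cap\uz|=s$ abbreviate Boolean combinations of equalities. Objects of different sorts are distinct. Intervals are intervals of integers.

\paragraph{Base structures.}
A \emph{base} is a structure $\cB$ with sorts \INDEX\ and \ELEM, \emph{which may coincide}, such that:
\begin{itemize}
\item \INDEX\ is $\Z$, and the signature includes $0$, $<$, successor and predecessor;
\item the theory of $\cB$ is decidable and has quantifier elimination.
\end{itemize}
Quantifier elimination is then effective, by search. It can always be arranged by adding definable predicates. Indexes and elements are called \emph{scalars}. The main example is Presburger arithmetic with congruences, where $\ELEM=\INDEX$.

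\paragraph{VC dimension.}
A family of sets \emph{shatters} a set $F$ if every subset of $F$ is the intersection of $F$ with a member of the family. Its \emph{VC dimension} is the supremum of the sizes of the finite sets it shatters. The VC dimension of a base formula $\sigma(\uu;\uv)$ is that of the family of sets $\{\uu\mid\sigma(\uu;\uv)\}$, indexed by $\uv$. The base is \emph{NIP} if this number is always finite. In that case it is computable from $\sigma$, since each bound on it is expressed by a sentence. Presburger arithmetic, the ordered group of rationals, the real field, pure sets and finite structures are NIP, and so are disjoint unions of two NIP structures~\cite{Simon}.

The following known principle is the only way in which we use NIP.

\begin{lemma}\label{lem:net}
There is an integer constant $\kappa$ with the following property. Let $(K_x)_{x\in X}$ be a nonempty family of subsets of a finite nonempty set $\Omega$, of VC dimension at most $\delta$, where $\delta\ge2$. Then one of the following holds:
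\begin{enumerate}
\item[(a)] some set of at most $\kappa\delta$ points of $\Omega$ meets every $K_x$;
\item[(b)] there is a finitely supported probability distribution $\mu$ on $X$ such that $\mu\{x\mid c\in K_x\}<1/4$ for all $c\in\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are finitely many distinct sets $K_x$. If (b) fails, the minimax theorem gives a distribution on $\Omega$ under which every $K_x$ has measure at least $1/4$. The $\varepsilon$-net theorem (\cite{HW}; see \cite[Theorem~10.2.4]{Mat}) states that, in a family of VC dimension at most $\delta$, all members of measure at least $\varepsilon$ can be met by $O(\frac{\delta}{\varepsilon}\log\frac1\varepsilon)$ points. This gives (a). \qed
\end{proof}

\paragraph{Sunflowers.}
We also need the Erd\H os--Rado lemma~\cite{ER}. Among more than $\ell!\,(r-1)^\ell$ distinct sets of size at most $\ell$, there are $r$ whose pairwise intersections are all equal to one set, called the \emph{kernel}.

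\paragraph{Interpolation properties.}
An \emph{interpolant} for an unsatisfiable conjunction $A\wedge B$ is a formula $I$ such that $A\models I$, the conjunction $I\wedge B$ is unsatisfiable, and every free variable of $I$ is free in both $A$ and $B$. A language has \emph{(plain) interpolation} if each of its unsatisfiable pairs has an interpolant in the language. It has \emph{general interpolation} if this remains true when free function and predicate symbols are allowed, where the free symbols of $I$ must also occur in both $A$ and $B$.

\section{Array Properties with Witness Functions}\label{sec:lang}

Fix a base $\cB$ with set of elements $E$. An \emph{array} is a function $a:\Z\to E$ that is constant on $(-\infty,L]$ and constant on $[U,\infty)$ for some $L\le U$. We call $[L,U]$ a \emph{window} for $a$. Terms are built from scalar and array variables by the base symbols, the read operation $a[i]$ and the write operation $wr(a,i,e)$, with their usual meanings.

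\begin{definition}\label{def:apf}
Let $\uj$ be a possibly empty tuple of index variables, and call a term a \emph{parameter} if it contains none of them. An \emph{array property} is a formula $\forall\uj\,\Phi$, where $\Phi$ is built by $\wedge$ and $\vee$ from:
\begin{enumerate}
\item[(1)] \emph{comparisons} $j<j'$, $j<t$, $t<j$, where $j,j'\in\uj$ and $t$ is a parameter;
\item[(2)] base literals whose variables have been replaced by scalar parameters and by reads $t[j]$, where $j\in\uj$ and $t$ is an array parameter.
\end{enumerate}
\APF\ consists of the Boolean combinations of array properties. A formula is \emph{projective} if it is obtained from an \APF-formula by existentially quantifying variables of any sorts.
\end{definition}

In~\cite{BMS,HS} an array property is written $\forall\uj\,(G\to V)$, with a guard $G$ that is positive in $\le$ and $=$. Since $\neg G$ is positive in $<$, this is a special case of Definition~\ref{def:apf}. Conversely, putting $\Phi$ in conjunctive normal form gives a conjunction of guarded properties. We use both notations. An equality $a=b$ between arrays abbreviates $\forall j\;a[j]=b[j]$. Up to equivalence, projective formulae are closed under $\wedge$, $\vee$ and $\exists$.

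\begin{definition}
A \emph{specification} is an \APF-formula $D(\uy,\uv)$ such that $\forall\uy\,\exists\uv\,D$ is true. Given a family $\cW$ of specifications, $\APF(\cW)$ is defined like \APF, except that parameters may contain the components of a tuple $\wit_D$ of new function symbols, for each $D\in\cW$. A \emph{$\cW$-model} interprets each $\wit_D$ by functions satisfying $\forall\uy\,D(\uy,\wit_D(\uy))$.
\end{definition}

Satisfiability and entailment in $\APF(\cW)$ refer to the class of all $\cW$-models. On \APF-formulae they have their usual meaning. Free symbols may have arguments and values of any sorts; like witness symbols, they are applied only to parameters. The family $\cW$ is \emph{computable} if its symbols form a decidable set and each specification can be computed from its symbol.

\begin{example}
The specification $a=b\vee a[v]\ne b[v]$ gives $\diff$. The specification $\forall j\;a[j]\le a[v]$ gives a position of the maximum. With $v$ of array sort, $\forall j\;v[j]=a[j]+b[j]$ gives the pointwise sum.

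The arrays of~\cite{GGKN} are \emph{contiguous}: they differ from a constant $\bot$ exactly on an interval $[0,n]$ with $n\ge0$. This is the \APF-condition
\begin{gather*}
a[0]\ne\bot\ \wedge\ \forall j\,(j\le-1\to a[j]=\bot)\ \wedge\ \neg\forall j\,(0\le j\to a[j]\ne\bot)\\
\wedge\ \forall i,j\,(0\le i\le j\to a[i]\ne\bot\vee a[j]=\bot).
\end{gather*}
Length, maxdiff, constant arrays and bounded write have \APF-definable graphs on contiguous arrays. So they are witness functions too, with arbitrary values on non-contiguous arguments.
\end{example}

Witness symbols are eliminated by Ackermann's reduction. First replace each free predicate atom $R(\underline t)$ by $f_R(\underline t)=0$, with $f_R$ a free function. By naming subterms with fresh variables, any formula can then be made \emph{flat}. This means that it has the form $A_0\wedge F$, where $A_0\in\APF$ and $F$ is a finite set of equations $f(\ux)=\ux'$ between variables, with $f$ a witness or free symbol. To \emph{saturate} a flat formula, add to $A_0$ the following consequences of $F$:
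\begin{itemize}
\item $D(\ux,\ux')$, for each equation $\wit_D(\ux)=\ux'$ in $F$;
\item $\ux=\uz\to\ux'=\uz'$, for each two equations $f(\ux)=\ux'$, $f(\uz)=\uz'$ in $F$.
\end{itemize}

\begin{lemma}\label{lem:ack}
From a formula $\phi(\uy)$ of $\APF(\cW)$, possibly with free symbols, one can compute a projective formula that holds at $\uy$ iff $\phi(\uy)$ holds in some $\cW$-model under some interpretation of the free symbols. The time is polynomial in the size of $\phi$ and of the specifications it uses.
\end{lemma}
\begin{proof}
Flatten, saturate, drop $F$ and quantify the fresh variables existentially. The result clearly follows from $\phi$. Conversely, an assignment satisfying the saturated $A_0$ turns $F$ into finite function tables that respect the specifications. Since specifications are total, these tables extend to a $\cW$-model. \qed
\end{proof}

\section{Distortions}\label{sec:dist}

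In this section we introduce the certificates that will serve as interpolants. We write the free variables of a formula as $\uy=(\us,\ua)$, with $\us$ scalars and $\ua$ arrays. The following routine normal form is proved in the appendix.

\begin{lemma}\label{lem:nf}
Every projective formula $P(\us,\ua)$ can be converted in polynomial time to an equivalent one of the form
\begin{equation}\label{eq:nf}
\exists\up\;\exists\uu\;\exists\ub\;\forall\uj\;\Phi ,
\end{equation}
where $\up$ is a tuple of $k\ge1$ index variables, $\uu$ are scalars and $\ub$ are arrays. Here $\Phi$ is as in Definition~\ref{def:apf} and contains no $wr$, and all its read positions and both sides of all its comparisons are variables from $\up,\uj$.
\end{lemma}

We fix such a form for each $P$ and call the variables $\up$ its \emph{pivots}. Dummy pivots may be added. A tuple $\up\in\Z^k$ is a \emph{support} for $P$ at $\uy$ if it satisfies $\exists\uu\,\exists\ub\,\forall\uj\,\Phi$.

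A \emph{distortion} is a nondecreasing map $h:\Z\to\Z$. It \emph{fixes} a set if it fixes each of its points. Every finite nonempty $F\subseteq\Z$ has a \emph{retraction}, that is, a distortion that fixes $F$ and has image $F$. For an array $a$ we put $a^h=a\circ h$, which is again an array. For a scalar $s$ we put $s^h=s$. Note that $(\uy^h)^g=\uy^{h\circ g}$.

\begin{lemma}\label{lem:stutter}
If $\up$ is a support for $P$ at $\uy$ and the distortion $h$ fixes $\up$, then $\up$ is a support for $P$ at $\uy^h$.
\end{lemma}
\begin{proof}
Keep $\uu$ and replace $\ub$ by $\ub^h$. For any $\uj$, the formula $\Phi$ holds for the old arrays at $h(\uj)$. Each literal of kind (2) has the same value there as it has for the new arrays at $\uj$. Each comparison true at $h(\uj)$ is true at $\uj$, because $h(i)<h(i')$ implies $i<i'$ and $h$ fixes $\up$. Since $\Phi$ is built by $\wedge$ and $\vee$, it holds for the new arrays at $\uj$. \qed
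\end{proof}

\begin{definition}
Fix $P$ and a value of $\uy$, and let $C\subseteq\Z$ be finite.
\begin{itemize}
\item A tuple $\ux\in\Z^k$ \emph{survives} $C$ if there are a distortion $h$ fixing $C$ and a support $\up$ for $P$ at $\uy^h$ with $h(\up)=\ux$. Otherwise $C$ \emph{kills} $\ux$.
\item $C$ \emph{refutes} $P$ at $\uy$ if $P(\uy^h)$ is false for every distortion $h$ fixing $C$; equivalently, if $C$ kills every $\ux$.
\end{itemize}
\end{definition}

Killing and refuting are preserved when $C$ grows. The pivots may be subject to arbitrary arithmetic constraints, which an array property could not impose on bound variables. Passing from $\up$ to $\ux=h(\up)$ removes these constraints, as the next lemma shows.

\begin{lemma}\label{lem:def}
From $P$ and $m\ge0$ one can compute a quantifier-free base formula $\sigma^m_P(\uc,\gamma;\ux,\xi,\us)$ such that, for all $\uy=(\us,\ua)$, $\uc\in\Z^m$ and $\ux\in\Z^k$,
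\[
\ux\text{ survives }\uc\quad\text{iff}\quad\sigma^m_P(\uc,\ua[\uc];\,\ux,\ua[\ux],\us).
\]
Moreover $\sigma^m_P$ has the form $\bigvee_\tau(G_\tau\wedge\theta_\tau)$, where $G_\tau$ is a conjunction of non-strict inequalities between variables from $\ux,\uc$, and $\theta_\tau$ does not contain $\ux$.
\end{lemma}
\begin{proof}
We claim that $\ux$ survives $\uc$ iff there are $\up$, $\uu$ and values for $\ub$ on the finite set $F=\up\cup\uc$ such that:
\begin{enumerate}
\item[(a)] $\up\mapsto\ux$, $\uc\mapsto\uc$ defines a nondecreasing map $h_0:F\to\Z$;
\item[(b)] $\Phi$ holds for all $\uj$ from $F$, when $\ua$ is replaced by $\ua\circ h_0$.
\end{enumerate}
From left to right, restrict $h$ and $\ub$ to $F$. Conversely, let $\rho$ be a retraction onto $F$ and put $h=h_0\circ\rho$. Then $h$ fixes $\uc$ and $h(\up)=\ux$. The argument of Lemma~\ref{lem:stutter}, applied to $\rho$, shows that $\Phi$ holds for $\ua^h$ and $\ub\circ\rho$ at every $\uj$. So $\up$ is a support at $\uy^h$.

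Now split into cases according to the total preorder $\tau$ that $\le$ induces on the $k+m$ components of $(\up,\uc)$. Condition (a) says that whenever one component of $(\up,\uc)$ is at most another according to $\tau$, the corresponding components of $(\ux,\uc)$ satisfy $\le$. This is $G_\tau$. Let $\theta_\tau$ say that there are $\up,\uu$ and values for $\ub$, equal at equal positions, such that $(\up,\uc)$ has preorder $\tau$ and the finitely many instances in (b) hold. In these instances, write $\xi$ and $\gamma$ for the values of $\ua\circ h_0$ at $\up$ and $\uc$. This is a base formula without $\ux$, and we eliminate its quantifiers. \qed
\end{proof}

For $m$-tuples $\uc_1,\dots,\uc_d$ of index variables, put
\[
\Rf^{\,m,d}_P(\uy,\uc_1,\dots,\uc_d)\ :=\ \forall\ux\ \bigvee_{t=1}^d\neg\sigma^m_P(\uc_t,\ua[\uc_t];\,\ux,\ua[\ux],\us).
\]
After pushing negations inward, \emph{this is an array property}, because $\neg G_\tau$ is a disjunction of strict inequalities. It says that every $\ux$ is killed by some $\uc_t$. Hence it implies that $\uc_1\cup\dots\cup\uc_d$ refutes $P$ at $\uy$, and in particular it implies $\neg P(\uy)$. For $d=1$ it says exactly that $\uc_1$ refutes $P$ at $\uy$.

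\begin{theorem}\label{thm:sat}
For every base and every computable $\cW$, satisfiability in $\APF(\cW)$ is decidable, also in the presence of free symbols.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:ack} reduces the problem to the truth of a projective sentence $P$, which is the problem solved in~\cite{BMS}. In our terms, $P$ is true iff $(0,\dots,0)$ survives the empty set (take $h$ constant). By Lemma~\ref{lem:def} this is a base sentence. \qed
\end{proof}

\section{The Interpolation Algorithm}\label{sec:algo}

In this section and the next, the base is NIP. Let $P(\uy)$ and $Q(\uy)$ be projective formulae with $k$ pivots each. We first show how to glue two survivors into a common model.

\begin{lemma}\label{lem:glue}
Let $[L,U]$ be a window for all arrays in $\uy$. Let $\{L,U\}\subseteq C_0\subseteq[L,U]$ and $C_1=\{c-1,c,c+1\mid c\in C_0\}$. Call the maximal intervals of $[L,U]\setminus C_0$ \emph{gaps}. Suppose that, at $\uy$:
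\begin{enumerate}
\item[(1)] $\ux$ survives $C_1\cup(\uz\cap[L,U])$ for $P$;
\item[(2)] $\uz$ survives $C_1\cup(\ux\cap[L,U])$ for $Q$;
\item[(3)] no gap meets both $\ux$ and $\uz$.
\end{enumerate}
Then $P\wedge Q$ is satisfiable.
\end{lemma}
\begin{proof}
Let $h,\up$ witness (1) and let $g,\uq$ witness (2). Partition $\Z$ into \emph{blocks}: the singletons of $C_0$, the gaps, and the two tails $(-\infty,L-1]$ and $[U+1,\infty)$. The finite endpoints of all blocks lie in $C_1$, so $h$ and $g$ map each block into itself. Therefore $p_i$ lies in the same block as $x_i=h(p_i)$, and $q_i$ lies in the same block as $z_i$.

Define maps $h',g'$ block by block.
\begin{itemize}
\item On the singletons of $C_0$ and on the tails, both are the identity.
\item On a gap $J$ that meets $\ux$, take a retraction $\rho$ onto $\up\cap J$, and put $h'=\rho$ and $g'=h\circ\rho$.
\item On a gap $J$ that meets $\uz$, take a retraction $\rho$ onto $\uq\cap J$, and put $g'=\rho$ and $h'=g\circ\rho$.
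\item On any other gap $J$, both are constantly $\min J$.
\end{itemize}
By (3) the cases do not overlap. Both maps send each block into itself and are nondecreasing on it, so they are distortions. Also $h'$ fixes $\up$ and $g'$ fixes $\uq$. By Lemma~\ref{lem:stutter}, $P$ holds at $\uy^{h\circ h'}$ and $Q$ holds at $\uy^{g\circ g'}$.

It remains to see that these two tuples are equal. On a gap that meets $\ux$, the map $h\circ\rho$ takes values in $\ux\cap[L,U]$, which $g$ fixes. So there $g\circ g'=h\circ\rho=h\circ h'$. Gaps that meet $\uz$ are symmetric. On the other gaps both composites are constantly $\min J$, and on $C_0$ both are the identity. Finally, both composites map each tail into itself, and the arrays of $\uy$ are constant on each tail. \qed
\end{proof}

\begin{theorem}[Separation]\label{thm:sep}
If $P(\uy)\wedge Q(\uy)$ is unsatisfiable, then one can compute $m$ and $d$ such that the following sentence is true:
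\[
\forall\uy\;\exists\uc_1\dots\uc_d\;\bigl(\Rf^{\,m,d}_P(\uy,\uc_1,\dots,\uc_d)\ \vee\ \Rf^{\,m,d}_Q(\uy,\uc_1,\dots,\uc_d)\bigr).
\]
In particular, at every $\uy$ some set of at most $md$ indexes refutes $P$ or refutes $Q$.
\end{theorem}
\begin{proof}
Put $m=12k^2+k+6$. Let $\delta\ge2$ bound the VC dimensions of $\sigma^m_P$ and $\sigma^m_Q$, and put $d=\kappa\delta$.

Fix $\uy$ with window $[L,U]$, and let $\Omega=[L-1,U+1]^m$. For $\ux\in\Z^k$, let $K_{\ux}$ be the set of $\uc\in\Omega$ that kill $\ux$ for $P$. By Lemma~\ref{lem:def}, these sets are preimages of instances of $\neg\sigma^m_P$ under the injection $\uc\mapsto(\uc,\ua[\uc])$. So their VC dimension is at most $\delta$. Apply Lemma~\ref{lem:net} to this family and to the corresponding family for $Q$. If case (a) holds for either, we are done. Otherwise there are distributions $\mu,\nu$ on $\Z^k$ such that every $\uc\in\Omega$ kills a $\mu$-random $\ux$ for $P$ with probability less than $1/4$, and likewise a $\nu$-random $\uz$ for $Q$. We derive a contradiction.

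Give each $i\in[L,U]$ the weight $\mu\{\ux\mid i\in\ux\}$. The total weight is at most $k$. Scan $[L,U]$ from left to right, and select a point as soon as the weight accumulated since the last selection, including that point, exceeds $1/(4k)$. At most $4k^2$ points are selected. Let $C_0$ consist of them together with $L$ and $U$. In the notation of Lemma~\ref{lem:glue}, every gap has weight at most $1/(4k)$, and $|C_1|\le m-k$.

Draw $\ux$ from $\mu$ and $\uz$ from $\nu$ independently. For each fixed $\uz$, the set $C_1\cup(\uz\cap[L,U])$ is the set of components of a tuple in $\Omega$. So condition (1) of Lemma~\ref{lem:glue} fails with probability less than $1/4$. The same holds for (2). A fixed $\uz$ meets at most $k$ gaps, whose total weight is at most $1/4$, so (3) fails with probability at most $1/4$. Hence some pair $\ux,\uz$ satisfies all three conditions, and $P\wedge Q$ is satisfiable. \qed
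\end{proof}

\subsection{The Algorithm}

The input is a pair $A,B$ of \APF-formulae with common variables $\uy$ such that $A\wedge B$ is unsatisfiable.

\medskip\noindent\framebox{\textbf{Step 1.}} Quantify the local variables of $A$ and $B$ existentially. Put the results $P(\uy)$ and $Q(\uy)$ in the form~\eqref{eq:nf}, with the same number of pivots.

\medskip\noindent\framebox{\textbf{Step 2.}} Compute $m$, $\sigma^m_P$, $\sigma^m_Q$ and $d$ as in Theorem~\ref{thm:sep}. By that theorem, $D:=\Rf^{\,m,d}_P\vee\Rf^{\,m,d}_Q$ is a specification with inputs $\uy$ and outputs $\uc_1,\dots,\uc_d$.

\medskip\noindent\framebox{\textbf{Step 3.}} Return the array property $I:=\Rf^{\,m,d}_Q(\uy,\wit_D(\uy))$.

\begin{theorem}\label{thm:algo}
The formula $I$ is an interpolant for $A,B$ in every $\APF(\cW)$ with $D\in\cW$.
\end{theorem}
\begin{proof}
$A$ entails $P$, so it entails that $\Rf^{\,m,d}_P(\uy,\wit_D(\uy))$ is false. The axiom for $\wit_D$ then gives $I$. In turn, $I$ entails $\neg Q$ and hence $\neg B$. \qed
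\end{proof}

\begin{example}
For the pair~\eqref{eq:HS}, a simplified form of the construction uses
\[
D(a,b,c):=\ \forall j\;b[j]\le a[c]\ \ \vee\ \ \forall j\;a[j]<b[c].
\]
This is a specification, as one sees by looking at the largest value stored in $a$ or $b$. The first disjunct contradicts $A$ and the second contradicts $B$. So $\forall j\;a[j]<b[\wit_D(a,b)]$ is an interpolant. Now let the cells hold triples, and let $<$ mean ``smaller in at least two coordinates''. The pair is still inconsistent, but there need not be a largest value. Theorem~\ref{thm:sep} shows that boundedly many positions can take its place.
\end{example}

The following bound is proved in the appendix.

\begin{theorem}\label{thm:exp}
Over Presburger arithmetic, with numbers written in binary, the algorithm can be implemented so that it outputs $D$ and $I$ in time $2^{n^{O(1)}}$, where $n$ is the size of $A\wedge B$.
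\end{theorem}

\section{General Interpolation and Strong Amalgamation}\label{sec:general}

Theorem~\ref{thm:algo} does not yet give closure, because its inputs contain no witness symbols. Suppose $A$ contains $f(a)=0$ and $B$ contains $f(b)=1$, where $a,b$ are local arrays and the remaining constraints force $a=b$. An interpolant must then refer to their common value. We show that witness functions can name it.

\subsection{Naming the solutions of a formula}

\begin{lemma}\label{lem:exact}
Let $n\ge1$, and let $\chi(t,\uy)$ be projective, with $t$ of any sort. Suppose that for every $\uy$ the number of solutions $t$ is either $0$ or $n$. Then one can compute a specification $D(\uy,\uv)$ such that $D\wedge\chi\models t\in\uv$.
\end{lemma}
\begin{proof}
We compute $N$ with the following property.
\begin{quote}
$(*)$ For every $\uy$ there are $v_1,\dots,v_n$ and a nonempty set $C$ of at most $N$ indexes such that, for every distortion $h$ fixing $C$, all solutions at $\uy^h$ are among $v_1^h,\dots,v_n^h$.
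\end{quote}
This suffices. Indeed, $(*)$ says that $C$ refutes $P:=\exists t\,(\chi\wedge\bigwedge_r t\ne v_r)$ at $(\uy,v_1,\dots,v_n)$. So $D:=\Rf^{\,N,1}_P$ is a specification with outputs $\uv=(v_1,\dots,v_n,\uc)$, and it entails $\neg P$.

To prove $(*)$ we order the possible solutions and locate the $r$-th one by two applications of Theorem~\ref{thm:sep}.

\smallskip\noindent\emph{The order.} Take a new array variable $o$ and a new index variable $l$. For elements $e,e'$ and arrays $a,b$ put
\begin{align*}
e\prec e'\ &:=\ \exists i\,\bigl(o[i]=e\wedge\forall j\,(j\le i\to o[j]\ne e')\bigr),\\
a\prec b\ &:=\ \exists i\,\bigl(l\le i\wedge a[i]\prec b[i]\wedge\forall j\,(l\le j\le i-1\to a[j]=b[j])\bigr).
\end{align*}
If \INDEX\ is a separate sort, let $\prec$ be $<$ on it. These formulae are projective, and they define strict partial orders for all values of $o$ and $l$. For $1\le r\le n$, consider the following projective formulae in the variables $(\uy,o,l,v)$:
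\begin{align*}
\mathit{Low}_r&:\ \text{there are $r$ distinct solutions $t$ with $t\preceq v$},\\
\mathit{High}_r&:\ \text{there are $n-r+1$ distinct solutions $t$ with $v\prec t$}.
\end{align*}
Together they would give $n+1$ solutions, so they are inconsistent. By Theorem~\ref{thm:sep} we can compute $N_0$ such that, for every $r$ and at every point, one of them is refuted by at most $N_0$ indexes. Put $N=4+n(2N_0+3)$.

\smallskip\noindent\emph{A finite search space.} Fix $\uy$ with window $[L_0,U_0]$. If $h$ fixes $L_0$ and $U_0$, then $\uy^h$ is determined by the restriction of $h$ to $[L_0,U_0]$, which is a self-map of this interval. So there are finitely many such $\uy^h$, and the set $S$ of all their solutions is finite. If $S$ is empty, take $C=\{L_0,U_0\}$ and arbitrary $v_r$.

Otherwise, let $[L,U]\supseteq[L_0,U_0]$ be a window for all arrays in $S$. Let $E_0$ be a finite nonempty set containing all elements that belong to $S$ or are stored in its arrays. Put $l=L$, and let $o$ be an array with range $E_0$ that is constant on $(-\infty,U]$. Then $\prec$ orders $E_0$ linearly, by first occurrence in $o$. If $t$ is a scalar, let $\cV=S$. Otherwise let $\cV$ be the set of all arrays with window $[L,U]$ and values in $E_0$. In both cases $\cV\supseteq S$ is finite and linearly ordered by $\prec$. For arrays this is the lexicographic order on $[L,U]$.

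Call a distortion \emph{admissible} if it fixes $L_0,U_0,L$ and every $i\ge U$. For admissible $h$ we have $o^h=o$, the map $v\mapsto v^h$ sends $\cV$ into $\cV$, and all solutions at $\uy^h$ lie in $\cV$. The least and greatest members of $\cV$ are scalars or constant arrays, so $v\mapsto v^h$ leaves them unchanged.

\smallskip\noindent\emph{Locating the $r$-th solution.} Let $v_r$ be the least $v\in\cV$ such that $v=\max\cV$ or $\mathit{High}_r$ is refuted at $(\uy,o,L,v)$ by at most $N_0$ indexes. Form a set $C_r$ as follows.
\begin{itemize}
\item If $v_r\ne\max\cV$, include at most $N_0$ indexes refuting $\mathit{High}_r$ at $(\uy,o,L,v_r)$.
\item If $v_r$ has a predecessor $w$ in $\cV$, include at most $N_0$ indexes refuting $\mathit{Low}_r$ at $(\uy,o,L,w)$. They exist by the minimality of $v_r$. In the array case include also $i-1,i,i+1$, where $i$ is the first position of $[L,U]$ at which $w$ and $v_r$ differ.
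\end{itemize}

Let $h$ be admissible and fix $C_r$. If $w$ exists, then \emph{$w^h$ is the predecessor of $v_r^h$ in $\cV$}. This is trivial for scalars. For arrays, $w$ and $v_r$ agree on $[L,i-1]$ and have consecutive values at $i$; on $[i+1,U]$ they are constantly $\max E_0$ and $\min E_0$ respectively. Since $h$ fixes $i$ and maps each of these two intervals into itself, $w^h$ and $v_r^h$ have the same pattern.

Suppose $\uy^h$ has solutions. Then it has exactly $n$, say $t_1\prec\dots\prec t_n$. We have $t_r\preceq v_r^h$, because either $v_r^h=\max\cV$ or $\mathit{High}_r$ fails at $(\uy^h,o,L,v_r^h)$. If $v_r=\min\cV$, it follows that $t_r=v_r^h$. Otherwise $\mathit{Low}_r$ fails at $(\uy^h,o,L,w^h)$, so $w^h\prec t_r\preceq v_r^h$, and again $t_r=v_r^h$.

\smallskip\noindent\emph{Conclusion.} Put $C=\{L_0,U_0,L,U\}\cup\bigcup_rC_r$. We have proved $(*)$ for admissible $h$. Any $h$ fixing $C$ becomes admissible if we redefine it to be the identity on $[U,\infty)$. The new map still fixes $C$, and neither $\uy^h$ nor any $v_r^h$ changes. \qed
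\end{proof}

We use below that specifications compose: if $D(\uy,\uv)$ and $D'((\uy,\uv),\uv')$ are specifications, then $D\wedge D'$ is one with inputs $\uy$ and outputs $(\uv,\uv')$.

\begin{lemma}\label{lem:atmost}
The conclusion of Lemma~\ref{lem:exact} also holds if, for a given $n\ge0$, the formula $\chi$ has at most $n$ solutions for every $\uy$.
\end{lemma}
\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. Apply Lemma~\ref{lem:exact} to the projective formula ``$\chi(t,\uy)$, and $\chi$ has $n$ distinct solutions at $\uy$'', obtaining $D(\uy,\uv)$. Then $\chi\wedge D\wedge t\notin\uv$ has at most $n-1$ solutions for every $(\uy,\uv)$. Compose $D$ with the specification that the induction hypothesis gives for this formula. \qed
\end{proof}

\begin{lemma}[Equality interpolation]\label{lem:eq}
Let $P(\uy,\ux)$ and $Q(\uy,\uz)$ be projective, with $\ux,\uy,\uz$ disjoint tuples of variables. If $P\wedge Q\models\ux\cap\uz\ne\emptyset$, then one can compute a specification $D(\uy,\uv)$ such that $D\wedge P\wedge Q\models\ux\cap\uv\ne\emptyset$.
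\end{lemma}
\begin{proof}
Let $\ell$ be the total length of $\ux,\uz$. For $s=1,\dots,\ell+1$ we construct a specification $D_s(\uy,\uv)$, with $\uv$ growing with $s$, such that
\begin{equation}\label{eq:ind}
P_s\wedge Q\models|\ux\cap\uz|\ge s,\qquad\text{where }P_s:=D_s\wedge P\wedge\ \ux\cap\uv=\emptyset .
\end{equation}
Then $P_{\ell+1}\wedge Q$ is unsatisfiable, so $D=D_{\ell+1}$ works. For $s=1$ take the trivial specification with no outputs.

Given $D_s$, consider for each sort the projective formula
\[
\chi(t,\uy,\uv):=\exists\ux\,\uz\;\bigl(P_s\wedge Q\ \wedge\ |\ux\cap\uz|=s\ \wedge\ t\in\ux\cap\uz\bigr).
\]
We claim that it has at most $\ell\cdot\ell!\,(\ell+2^\ell)^\ell$ solutions at each $(\uy,\uv)$. Suppose it has more. For each solution $t_\alpha$ choose witnessing tuples, with sets of components $X_\alpha$ and $Z_\alpha$. Each set $X_\alpha\cup Z_\alpha$ has size at most $\ell$ and contains $t_\alpha$. So more than $\ell!\,(\ell+2^\ell)^\ell$ of these sets are distinct, and $\ell+2^\ell+1$ of them form a sunflower with some kernel $K$. Discard the at most $\ell$ members with $t_\alpha\in K$. Among the rest there are $\alpha\ne\beta$ with $Z_\alpha\cap K=Z_\beta\cap K$. Since $X_\alpha\cap Z_\beta\subseteq K$, we get
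\[
X_\alpha\cap Z_\beta=X_\alpha\cap Z_\alpha\cap K\subseteq(X_\alpha\cap Z_\alpha)\setminus\{t_\alpha\}.
\]
But the $\alpha$-th value of $\ux$ and the $\beta$-th value of $\uz$ satisfy $P_s\wedge Q$. This contradicts~\eqref{eq:ind} and proves the claim.

Apply Lemma~\ref{lem:atmost} to $\chi$ for each sort, and compose the resulting specifications with $D_s$ to get $D_{s+1}$. If $P_{s+1}\wedge Q$ holds, then $P_s\wedge Q$ holds, so $|\ux\cap\uz|\ge s$. If equality held, a member of $\ux\cap\uz$ would satisfy $\chi$ and so be among the new outputs, which $P_{s+1}$ excludes. This proves~\eqref{eq:ind} for $s+1$. \qed
\end{proof}

\subsection{The main theorem}

Let $\cW_0$ have one witness symbol for each valid input of the algorithm of Section~\ref{sec:algo} and one for each valid input of Lemma~\ref{lem:eq}, with the specification computed there. Validity of an input is decidable by Theorem~\ref{thm:sat}, so $\cW_0$ is computable.

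\begin{theorem}\label{thm:main}
Let the base be NIP and let $\cW\supseteq\cW_0$ be computable. Then $\APF(\cW)$ is decidable and has general interpolation, and interpolants can be computed.
\end{theorem}
\begin{proof}
Decidability is Theorem~\ref{thm:sat}. For interpolation, replace free predicates $R$ by functions $f_R$ as in Section~\ref{sec:lang}. To translate an interpolant back, interpret $f_R$ as $0$ on $R$ and $1$ elsewhere, and remove it by case distinctions. This is possible because it occurs only in parameters. Flattening adds only local variables. So we may assume that $A=A_0\wedge F_A$ and $B=B_0\wedge F_B$ are flat and jointly unsatisfiable.

Let $\Gamma$ consist of the witness symbols and the common free symbols. We show that, for any tuple $\uy$ containing the common variables, we can compute a formula over $\uy$ and $\Gamma$ that follows from $A$ and contradicts $B$. Let $\ux$ list the variables outside $\uy$ that occur as \emph{arguments} in $F_A$. We use induction on the length of $\ux$.

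\smallskip\noindent\emph{Sharing applications.} Consider each equation of $F_A$ whose left side $f(\uy')$ has $f\in\Gamma$ and $\uy'\subseteq\uy$. Add a \emph{companion} equation $f(\uy')=\uy''$ to both $F_A$ and $F_B$, where $\uy''$ is fresh, and append $\uy''$ to $\uy$. This does not change $\ux$. Then saturate $A$ and $B$. Let $\uz$ list the variables of $B$ outside $\uy$. We claim that
\begin{equation}\label{eq:clash}
A_0\wedge B_0\wedge\ \ux\cap\uy=\emptyset\ \models\ \ux\cap\uz\ne\emptyset .
\end{equation}
Otherwise some assignment satisfies $A_0\wedge B_0$ and gives the variables $\ux$ values different from those of $\uy,\uz$. Consider an equation of $F_A$ and one of $F_B$ with the same symbol and the same argument values. The symbol is in $\Gamma$, and no argument of the first equation is in $\ux$. So some equation of $F_A\cap F_B$ has the same left side as the first. By saturation on both sides, the three results are equal. Thus $F_A\cup F_B$ gives consistent finite tables that respect the specifications. They extend to a model of $A\wedge B$, a contradiction.

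\smallskip\noindent\emph{The case where no local argument is named.} Apply Lemma~\ref{lem:eq} to~\eqref{eq:clash}. Here $Q$ is $B_0$, and $P$ is $A_0\wedge\ \ux\cap\uy=\emptyset$ with the variables outside $\ux,\uy$ quantified existentially. We obtain $D(\uy,\uv)\in\cW_0$, with $\uv$ fresh, such that the \APF-formulae
\[
A_0\wedge D\wedge\ \ux\cap(\uy\cup\uv)=\emptyset\qquad\text{and}\qquad B_0
\]
are inconsistent. Theorem~\ref{thm:algo} gives an interpolant $I$ for them.

\smallskip\noindent\emph{The other cases.} For $x\in\ux$ and $t\in\uy\cup\uv$ of the same sort, $A(t/x)\wedge B$ is unsatisfiable. Relative to the tuple $(\uy,\uv)$, the formula $A(t/x)$ has fewer local argument variables. By induction we get $I_{x,t}$ over $\uy,\uv$ and $\Gamma$ that follows from $A(t/x)$ and contradicts $B$. If $\ux$ is empty, there are no such cases.

\smallskip
Put $J=I\vee\bigvee_{x,t}I_{x,t}$. Then $A\wedge D\models J$, and $J\wedge B$ is unsatisfiable. Substitute $\wit_D(\uy)$ for $\uv$ in $J$, and then each $f(\uy')$ for its name $\uy''$. A model of the original $A$ or $B$ extends to the new variables by evaluating these terms, and the extension satisfies $D$ and the companion equations. So the resulting formula is as required. \qed
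\end{proof}

Theorem~\ref{thm:main} can be restated in the quantifier-free setting of~\cite{GGKN}. Introduce a predicate symbol for each array property of \APF, and let $T_\cW$ consist of the universal sentences true in all $\cW$-models. A universal theory has \emph{strong amalgamation} if any two of its models with a common submodel embed, over that submodel, into a further model in which their images meet only in the submodel.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, the theory $T_\cW$ has a decidable quantifier-free fragment, general quantifier-free interpolation and strong amalgamation.
\end{corollary}
\begin{proof}
The quantifier-free formulae of $T_\cW$ correspond to the formulae of $\APF(\cW)$. By the definition of $T_\cW$, such a formula is $T_\cW$-satisfiable iff it is satisfiable in a $\cW$-model. Ackermann's reduction extends this to formulae with free symbols. So Theorem~\ref{thm:main} gives the first two properties. For universal theories, general quantifier-free interpolation is equivalent to strong amalgamation~\cite{BGR14}. \qed
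\end{proof}

\section{The Scope of the Result}\label{sec:scope}

\subsection{Infinite arrays}

In~\cite{HS}, array variables range over all functions $\Z\to E$. A maximum then need not exist, so our specifications need not be total. However, formulae containing witness symbols can still be read as new predicates of their free variables.

\begin{theorem}\label{thm:infinite}
Over a NIP base, \APF\ interpreted over all functions $\Z\to E$ has a decidable extension that is closed under Boolean connectives and plain interpolation.
\end{theorem}
\begin{proof}
Let $h_n(i)=\max(-n,\min(i,n))$. For a tuple $\uy$ of scalars and arbitrary functions, $\uy^{h_n}$ consists of scalars and arrays in our sense. Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. For a $\cW_0$-model $\mathcal M$ and $\phi\in\APF(\cW_0)$, declare $\phi$ true at $\uy$ in $\mathcal M$ iff
\[
\{n\mid\mathcal M\models\phi(\uy^{h_n})\}\in\mathcal U .
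\]
This semantics commutes with the Boolean connectives.

It gives \APF-formulae their usual meaning. Indeed, for large $n$, each scalar parameter has the same value at $\uy^{h_n}$ as at $\uy$, and each array parameter with value $a$ at $\uy$ has value $a^{h_n}$. A true array property then stays true by the argument of Lemma~\ref{lem:stutter}. A false one stays false once $[-n,n]$ contains a counterexample.

If $\uy$ has a window, then $\uy^{h_n}=\uy$ for large $n$. Conversely, a formula true at some $\uy$ is true at some $\uy^{h_n}$. So the same formulae are satisfiable as before, and Theorem~\ref{thm:main} transfers. \qed
\end{proof}

\subsection{Finite VC dimension is necessary}

\begin{theorem}\label{thm:IP}
Suppose a base formula $\sigma(\uu;\uv)$ whose free variables are all of sort \ELEM\ has infinite VC dimension. Then some inconsistent pair of \APF-formulae has no interpolant in $\APF(\cW)$, for any family $\cW$ of specifications.
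\end{theorem}
\begin{proof}
We may take $\sigma$ quantifier-free. Let $\uy=(\ua,\ub)$ be arrays, and put
\[
A:=\forall j\;\sigma(\ua[p];\ub[j]),\qquad B:=\forall j\;\neg\sigma(\ua[j];\ub[q]).
\]
These are inconsistent. Suppose $I(\uy)$ is an interpolant. By Lemma~\ref{lem:ack} there are projective formulae $P'(\uy)$ and $Q'(\uy)$ saying that $I$, respectively $\neg I$, holds at $\uy$ in some $\cW$-model. Every $\uy$ satisfies $P'\vee Q'$, while $P'\wedge B$ and $Q'\wedge A$ are unsatisfiable. Let both have $k$ pivots. By Lemma~\ref{lem:stutter}, a support for $P'$ refutes $\exists q\,B$ and a support for $Q'$ refutes $\exists p\,A$. So at every $\uy$, at most $k$ indexes refute $\exists p\,A$ or $\exists q\,B$.

For large $M$ there is an $M\times M$ zero-one matrix with the following property. For every $C\subseteq[1,M]$ of size at most $k$, some row $p$ has ones in all columns of $C\cup\{p\}$, and some column $q$ has zeros in all rows of $C\cup\{q\}$. Indeed, a random matrix fails with probability at most $2(M+1)^k(1-2^{-k-1})^{M-k}$. Since $\sigma$ shatters $M$ tuples, there are arrays $\uy$ with window $[1,M]$ such that $\sigma(\ua[i];\ub[j])$ holds exactly when entry $(i,j)$ is one.

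Let $C\subseteq\Z$ have size at most $k$. Move each of its points to the nearest point of $[1,M]$, which does not change the values read there, and choose a row $p$ for the resulting set. If $h$ is a retraction onto $C\cup\{p\}$, then $A$ holds at $\uy^h$ and $p$. So $C$ does not refute $\exists p\,A$. Symmetrically, it does not refute $\exists q\,B$. This is a contradiction. \qed
\end{proof}

\begin{corollary}
Suppose that $\ELEM=\INDEX$, or that the base is the disjoint union of Presburger arithmetic and a structure of elements. Then some $\APF(\cW)$ has interpolation if and only if the base is NIP.
\end{corollary}
\begin{proof}
In both cases a base that is not NIP has a formula as in Theorem~\ref{thm:IP}. The other direction is Theorem~\ref{thm:main}. \qed
\end{proof}

\subsection{Uniform interpolation is incompatible with decidability}

A \emph{uniform interpolant} of $A(\uy,p)$ is a consequence $I(\uy)$ of $A$ that entails every consequence of $A$ not containing $p$.

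\begin{proposition}\label{prop:uniform}
Over Presburger arithmetic there is an \APF-formula $A(\ua,p)$ with the following property. Every extension of \APF, interpreted over the arrays of Section~\ref{sec:lang}, that is effectively closed under Boolean connectives and contains a uniform interpolant of $A$ is undecidable.
\end{proposition}
\begin{proof}
Fix a deterministic counter machine with an undecidable halting problem, and add a counter for the number of steps. Its configurations are tuples of integers. Its halting condition and step relation are quantifier-free definable. Put
\[
A:=\neg\mathit{halt}(\ua[p])\wedge\forall j\;\neg\mathit{step}(\ua[p],\ua[j]).
\]
Each tuple of integer arrays is the unique solution of some \APF-formula. If the tuple falsifies $\exists p\,A$, the negation of that formula follows from $A$. Hence a uniform interpolant $I$ is equivalent to $\exists p\,A$. For an initial configuration $\uc$, the formula $\neg I\wedge\ua[0]=\uc$ says that the finitely many tuples stored in $\ua$ include $\uc$, and that each of them is halting or has its successor stored. This is satisfiable iff the machine halts from $\uc$. \qed
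\end{proof}

\section{Further Related Work and Conclusions}

We have shown that the array property fragment has a decidable extension closed under Boolean connectives and general interpolation. Its interpolants can be tested for inductiveness by a decision procedure for \APF, and they can be reused in later interpolation queries. Any further total operations specified in \APF\ can be added without losing these properties.

Such a repair is not always possible. Ten Cate and Comer~\cite{tCC} show, under natural closure assumptions, that every interpolating extension of two-variable logic is undecidable. The failure of interpolation in~\cite{HS} follows a similar result for effectively propositional logic~\cite{DA}. Quantified interpolants for arithmetic with arrays are studied in~\cite{BKRW}. Our theorem does not subsume those of~\cite{GGKN,RR}: the former keeps interpolants in a much smaller signature and allows other index theories, and the latter treats cardinality constraints.

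Several questions remain. The family $\cW_0$ is infinite and, like $\diff$, its functions are underspecified. We do not know whether specifications with unique solutions suffice. The exponential bound covers inputs from \APF\ only, and we have not analysed the procedure of Theorem~\ref{thm:main}. We have not treated multidimensional arrays. Finally, Theorem~\ref{thm:IP} excludes only extensions by witness functions, so a decidable interpolating extension of another kind may exist over bases that are not NIP.

\begin{thebibliography}{99}
\bibitem{ABKKW} N. Alon, G. Brightwell, H. A. Kierstead, A. V. Kostochka, P. Winkler. Dominating sets in $k$-majority tournaments. \emph{J. Combin. Theory Ser. B} 96(3):374--387, 2006.
\bibitem{AK} N. Alon, D. J. Kleitman. Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem. \emph{Adv. Math.} 96:103--112, 1992.
\bibitem{BMS} A. R. Bradley, Z. Manna, H. B. Sipma. What's decidable about arrays? In \emph{VMCAI}, 2006.
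\bibitem{BKRW} A. Brillout, D. Kroening, P. R\"ummer, T. Wahl. Beyond quantifier-free interpolation in extensions of Presburger arithmetic. In \emph{VMCAI}, 2011. arXiv:1011.1036.
\bibitem{BGR12} R. Bruttomesso, S. Ghilardi, S. Ranise. Quantifier-free interpolation of a theory of arrays. \emph{Log. Methods Comput. Sci.} 8(2), 2012.
\bibitem{BGR14} R. Bruttomesso, S. Ghilardi, S. Ranise. Quantifier-free interpolation in combinations of equality interpolating theories. \emph{ACM Trans. Comput. Log.} 15(1), 2014.
\bibitem{tCC} B. ten Cate, J. Comer. Craig interpolation for decidable first-order fragments. arXiv:2310.08689, 2023.
\bibitem{CS} A. Chernikov, P. Simon. Externally definable sets and dependent pairs II. \emph{Trans. Amer. Math. Soc.} 367, 2015.
\bibitem{DA} S. Drews, A. Albarghouthi. Effectively propositional interpolants. In \emph{CAV}, 2016.
\bibitem{ER} P. Erd\H os, R. Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35:85--90, 1960.
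\bibitem{GGK} S. Ghilardi, A. Gianola, D. Kapur. Interpolation and amalgamation for arrays with MaxDiff. In \emph{FoSSaCS}, 2021. arXiv:2010.07082.
\bibitem{GGKN} S. Ghilardi, A. Gianola, D. Kapur, C. Naso. General interpolation and strong amalgamation for contiguous arrays. arXiv:2204.11771, 2022.
\bibitem{Haase} C. Haase, S. N. Krishna, K. Madnani, O. S. Mishra, G. Zetzsche. An efficient quantifier elimination procedure for Presburger arithmetic. In \emph{ICALP}, 2024. arXiv:2405.01183.
\bibitem{HW} D. Haussler, E. Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete Comput. Geom.} 2:127--151, 1987.
\bibitem{HS} J. Hoenicke, T. Schindler. Interpolation and the array property fragment. arXiv:1904.11381, 2019.
\bibitem{KMZ} D. Kapur, R. Majumdar, C. G. Zarba. Interpolation for data structures. In \emph{SIGSOFT FSE}, 2006.
\bibitem{Mat} J. Matou\v sek. \emph{Lectures on Discrete Geometry}. Springer, 2002.
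\bibitem{McM} K. L. McMillan. Interpolation and SAT-based model checking. In \emph{CAV}, 2003.
\bibitem{RR} R. Raya, C. Ringeissen. Towards quantifier-free interpolation in array languages with unbounded data specifications. arXiv:2607.05126, 2026.
\bibitem{Sch} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Simon} P. Simon. \emph{A Guide to NIP Theories}. Cambridge University Press, 2015.
\bibitem{TW} N. Totla, T. Wies. Complete instantiation-based interpolation. \emph{J. Autom. Reasoning} 57, 2016.
\bibitem{YM} G. Yorsh, M. Musuvathi. A combination method for generating interpolants. In \emph{CADE}, 2005.
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:dist}}

\begin{proof}[of Lemma~\ref{lem:nf}]
Push negations down to the array properties. Replace each negated property $\neg\forall\uj\,\Phi$ by $\exists\uj\,\neg\Phi$. Rename its variables and move its quantifiers to the front; what remains is a positive combination of literals of kind (2).

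Working from the inside out, replace each parameter $wr(a,t,e)$ by a fresh existentially quantified array $b$. Introduce pivots $p=t$, $p^-=t-1$ and $p^+=t+1$, and conjoin these equations and
\[
b[p]=e\ \wedge\ \forall j\,\bigl((p^-<j\wedge j<p^+)\vee b[j]=a[j]\bigr).
\]
Likewise, replace each index parameter $t$ used as a read position or in a comparison by a fresh pivot $p$, and conjoin $p=t$.

The matrix is now a positive combination of array properties. After renaming bound variables apart, their universal quantifiers can be moved to the front of the matrix. All steps take polynomial time. \qed
\end{proof}

\section{Proofs from Section~\ref{sec:algo}}

\begin{proof}[of Theorem~\ref{thm:exp}]
Here ``polynomial'' means $n^{O(1)}$ and ``exponential'' means $2^{n^{O(1)}}$. The numbers $k$ and $m$ are polynomial, so there are exponentially many preorders $\tau$ in Lemma~\ref{lem:def}. Before quantifier elimination, $\theta_\tau$ has the form $\exists\uu\,\psi$. The quantifier-free formula $\psi$ has polynomially many variables, exponential size, and coefficients of polynomial bit length.

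\smallskip\noindent\emph{Eliminating $\uu$.} We follow the approach of~\cite{Haase}, and give the argument because $\psi$ is already exponentially long. Let $M$ be the product of the moduli in the input. Split into cases according to the residues modulo $M$ of all variables, and replace each quantified $u$ by $Mu+r$, where $r$ is its residue. This decides the congruences. In each case $\psi$ becomes a positive combination of inequalities $\alpha\cdot\uu\le\beta$, with $\alpha$ an integer vector and $\beta$ an integer affine form in the free variables. Let $e$ be the length of $\uu$. The subdeterminants of the matrix of all the $\alpha$'s are bounded in absolute value by an exponential number $\Delta\ge1$.

Fix the free variables and a solution of $\psi$, and consider the system of those inequalities that the solution satisfies. Every integer solution of this system satisfies $\psi$. From a minimal face of its polyhedron we get a rational solution by solving a nonsingular, possibly empty, square subsystem with equality and setting the other unknowns to zero. The proximity theorem~\cite[Theorem~17.2]{Sch}, with zero objective, says that a system with an integer solution has one within distance $e\Delta$, in the maximum norm, of any rational solution.

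By Cramer's rule, this integer solution has the form $(\lambda+\eta)/q$. Here $q\le\Delta$ is the absolute determinant of the subsystem, $\lambda$ is a tuple of integer affine forms determined by the subsystem, and $\eta$ is an integer vector with entries at most $e\Delta^2$ in absolute value. There are exponentially many such candidates, and their list does not depend on the values of the free variables. So $\exists\uu\,\psi$ is equivalent to the disjunction, over all candidates, of the statement that the candidate is integral and satisfies $\psi$. Hence $\sigma^m_P$ and $\sigma^m_Q$ can be computed in exponential time.

\smallskip\noindent\emph{Bounding the VC dimension.} Let each of these formulae have at most $s$ atoms. Every atom can be written $f\le g$, $f=g$ or $f\equiv g\pmod q$, with $f$ depending only on $(\uc,\gamma)$ and $g$ only on $(\ux,\xi,\us)$. On a set of $t$ points, one atom cuts out at most $t+1$ subsets. So a shattered set of size $t$ satisfies $2^t\le(t+1)^s$. Since $\log_2(t+1)\le2\sqrt t$, this gives $t\le4s^2$.

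We may therefore take $\delta=4s^2$. Then $d=\kappa\delta$ is exponential, and $D$ and $I$ can be written down in exponential time. \qed
\end{proof}

\end{document}
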